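\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\rr}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\dx}{\,\mathrm{dx}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Sharp uncertainty principles for closed differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best constant in the $L^2$ Caffarelli--Kohn--Nirenberg inequalities for closed $p$-forms on $\rr^N$, for every $N\ge2$, every $1\le p\le N-1$ and every pair of power weights. Off the Hardy line we also find all extremals. Curl-free and divergence-free fields are the cases $p=1$ and $p=N-1$. The constant $\frac{(N+2)^2}{4}$ of Cazacu, Flynn and Lam in the Heisenberg Uncertainty Principle is valid exactly when $N\ge 2p-1$, and their constant $\frac{(N+1)^2}{4}$ in the Hydrogen Uncertainty Principle exactly when $N\ge2p+2$. In the other dimensions the first constant is algebraic and the second is given by the zero of an explicit continued fraction. This yields the sharp Hydrogen Uncertainty Principle for divergence-free fields in all dimensions. For general weights the constant is expressed through the first zero of a function generated by an explicit three-term recurrence.
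\end{abstract}
\maketitle

\section{Introduction}

A quantum particle cannot have both a well defined position and a well defined momentum. Two standard quantitative versions of this fact are the Heisenberg Uncertainty Principle (HUP)
\begin{equation}\label{HUP}
\int_{\rr^N}|\nabla U|^2\dx\int_{\rr^N}|x|^2|U|^2\dx\ge\mu\left(\int_{\rr^N}|U|^2\dx\right)^2
\end{equation}
and the Hydrogen Uncertainty Principle (HyUP)
\begin{equation}\label{HyUP}
\int_{\rr^N}|\nabla U|^2\dx\int_{\rr^N}|U|^2\dx\ge\nu\left(\int_{\rr^N}\frac{|U|^2}{|x|}\dx\right)^2 .
\end{equation}
For scalar functions, and for vector fields without constraint, the best constants are $\mu=N^2/4$ and $\nu=(N-1)^2/4$. These inequalities are the cases $(a,b)=(0,-1)$ and $(0,0)$ of the Caffarelli--Kohn--Nirenberg (CKN) family \cite{CKN}
\begin{equation}\label{CKN}
\int_{\rr^N}\frac{|\nabla U|^2}{|x|^{2a}}\dx\int_{\rr^N}\frac{|U|^2}{|x|^{2b}}\dx\ge C^2\left(\int_{\rr^N}\frac{|U|^2}{|x|^{a+b+1}}\dx\right)^2,
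\end{equation}
which reduces to Hardy's inequality on the line $b=a+1$. The scalar constants are known for all $a,b$ \cite{Co,CC}. Maz'ya \cite[Section 3.9]{M} asked how the constant in \eqref{HUP} changes when $U$ is divergence-free. Two constraints have been studied since.

\medskip
\paragraph{\textbf{Curl-free fields}}
Cazacu, Flynn and Lam \cite{CFL} proved that $\mu=(N+2)^2/4$ for $U=\nabla u$, and that $\nu=(N+1)^2/4$ if $N\ge5$. They conjectured the same value of $\nu$ for $2\le N\le4$. This is true for $N=4$ (Huang and Ye \cite{HY1}) and false for $N=2,3$ (Chen and Tang \cite{CT}). In the last two dimensions $\nu$ was recently characterized spectrally by Jleli and Samet \cite{JS} and through continued fractions by Huang and Ye \cite{HY2}. The constant in \eqref{CKN} is known on the Hardy line \cite{HT}, and for all $b$ under the restriction $(N-2a)^2\ge4(N+1)$ \cite{CFL2}; see also \cite{DN}.

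\medskip
\paragraph{\textbf{Divergence-free fields}}
Maz'ya's question was answered in \cite{CFL} for $N=2$ and by Hamamoto \cite{H1} for $N\ge3$, where $\mu=\frac14(2+\sqrt{N^2-4N+12})^2$. A Fourier proof and sharp stability estimates are given in \cite{DDLLN}. The Hardy line is treated in \cite{CM,H2}. The problem of the best constant in \eqref{HyUP} is formulated in \cite{CFL}, and to our knowledge it has remained open for all $N\ge3$.

\medskip
The two constraints say that a $1$-form, respectively an $(N-1)$-form, is closed. The purpose of this article is to solve \eqref{CKN} for closed forms of every degree, with no restriction on $N$, $a$ or $b$.

Several of our tools come from earlier work. The expansion of a square is used as in \cite{Co,CFL2}, the Mellin transform as in \cite{CM}, and the constraint is read on the Fourier side as in \cite{DDLLN}. Coupling the spherical harmonics of degrees $0$ and $2$ and passing to a continued fraction is the idea of \cite{HY2}, for $p=1$, $a=b=0$ and $N=2,3$. What we add is a splitting of closed forms that works in all degrees, and a reflection symmetry of the resulting fourth order problem that holds for all weights. This symmetry produces a scalar three-term recurrence.

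\section{Main results}

Throughout, $N\ge2$, $1\le p\le N-1$ and $q:=N-p$. Let $\Ext^p$ be the space of constant complex $p$-forms and $\iota_x$ the contraction with $x$. For $U=\sum_I U_I\,dx^I$ we put $|U|^2=\sum_I|U_I|^2$ and $|\nabla U|^2=\sum_I|\nabla U_I|^2$. The three integrals in \eqref{CKN}, from left to right, are denoted by $\cA(U)$, $\cB(U)$ and $\cM(U)$.

Let $\cC$ be the space of smooth closed $p$-forms with compact support in $\rr^N\setminus\{0\}$, and let $\cH$ be its closure in the norm $(\cA+\cB)^{1/2}$. Best constants refer to $\cC$. An \emph{extremal} is a nonzero form in $\cH$ which gives equality. Below, $\beta\in\Ext^{p-1}$ and $\omega\in\Ext^p$ are arbitrary.

\begin{remark}
In the cases \eqref{HUP} and \eqref{HyUP}, $\cH$ contains every closed form $U\in C_c^\infty(\rr^N)$, so the constants are the same for that class. Indeed, near $0$ write $U=d\eta$ with $\eta$ smooth and $\eta(0)=0$. Let $\chi_\epsilon=\chi(\log|x|/\log\epsilon)$, where $\chi$ is smooth, equals $0$ on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Then $U-d(\chi_\epsilon\eta)\in\cC$ and $\|d(\chi_\epsilon\eta)\|_{H^1}^2=O(1/|\log\epsilon|)$. By density, $\cH$ also contains $d\eta$ for every Schwartz form $\eta$.
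\end{remark}

\begin{theorem}\label{th1}
The best constant in \eqref{HUP} for closed $p$-forms is
\[
\mu=\frac{(N+2)^2}{4}\quad\text{if }N\ge2p-1,\qquad
\mu=\frac14\Big(2+\sqrt{(N-2)^2+8q}\Big)^2\quad\text{if }N\le2p-1 .
\]
Up to dilations, the extremals are the nonzero forms
\[
e^{-|x|^2/2}\,x\wedge\beta+d\Big[{}_1F_1\Big(\tfrac{N+2+\sqrt{(N-2)^2+8q}}{4};\tfrac{N+2}{2};-\tfrac{|x|^2}{2}\Big)\iota_x\omega\Big],
\]
with $\omega=0$ if $N>2p-1$ and $\beta=0$ if $N<2p-1$.
\end{theorem}

The case $p=1$ is the HUP of \cite{CFL}, and $p=N-1$ is the theorem of \cite{H1}.

For the HyUP, let $N-1<\Lambda<N+3$ and $c_n=n(n+N-2)$. Put $w_n=1$ for odd $n$, and
\begin{equation}\label{Phi}
w_n=(N+1)^2+\frac{4q\Lambda}{2n+N-1-\Lambda}\ \text{ for even }n,\qquad
\Phi(\Lambda)=w_0+\cfrac{c_1}{w_1+\cfrac{c_2}{w_2+\cdots}}\ .
\end{equation}

\begin{theorem}\label{th2}
The continued fraction $\Phi$ converges, is strictly increasing and has exactly one zero $\Lambda_{N,p}$ in $(N-1,N+3)$. The best constant in \eqref{HyUP} for closed $p$-forms is
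\[
\nu=\frac{(N+1)^2}{4}\quad\text{if }N\ge2p+2,\qquad
\nu=\frac{\Lambda_{N,p}^2}{4}<\frac{(N+1)^2}{4}\quad\text{if }N\le2p+1 .
\]
Up to dilations, the extremals are the nonzero forms $e^{-|x|}x\wedge\beta$ in the first case, and $d(v_*(|x|)\iota_x\omega)$ in the second, for a single profile $v_*$. Moreover,
\begin{equation}\label{bounds}
\frac{(N-1)N(N+3)}{N(N+3)-4q}<\Lambda_{N,p}<\frac{(N-1)(N+1)^2}{(N+1)^2-4q}.
\end{equation}
\end{theorem}

For $p=1$ the threshold is $N\ge4$, in agreement with \cite{CT,HY1}.

We turn to arbitrary $a,b\in\rr$. Set
\begin{gather*}
\kappa=1+a-b,\qquad s_j=\frac{N-2-2a+j\kappa}{2}\quad(j=0,1,2),\\
s_*=\sqrt{s_0^2+N-1},\qquad h(s)=(s-p)^2+pq .
\end{gather*}
If $\kappa\ne0$, let $\varepsilon=\operatorname{sgn}\kappa$ and
\[
\alpha_0=\frac{|s_0|}{|\kappa|},\qquad \alpha_1=\frac{\sqrt{h(s_0)+2q}}{|\kappa|},\qquad
\alpha_2=\frac{\sqrt{h(s_2)}}{|\kappa|},\qquad \gamma=\frac{\sqrt{h(s_1)}}{|\kappa|}.
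\]
With $c_n=n(n+2\alpha_0)$ and $\lambda_j=4j+2\alpha_0+1$, define polynomials in $\Lambda$ by $Q_{-1}=0$, $Q_0=1$ and
\begin{equation}\label{Q}
\begin{aligned}
Q_{j+1}&=B_jQ_j-A_jQ_{j-1},\\
B_j&=(c_{2j}+c_{2j+1})(\lambda_j-\Lambda)+(4\alpha_1\alpha_2+1)\lambda_j-4\gamma^2\Lambda,\\
A_j&=c_{2j-1}c_{2j}\big[(\lambda_j-2-\Lambda)^2-4(\alpha_1-\alpha_2)^2\big].
\end{aligned}
\end{equation}
Finally, let
\begin{equation}\label{D}
D(\Lambda)=\lim_{j\to\infty}\frac{j^{(\Lambda+5-6\alpha_0-2\alpha_1-2\alpha_2)/4}}{4^j\,j!\,(2j)!}\,Q_j(\Lambda).
\end{equation}

\begin{theorem}\label{th3}
Let $C$ be the best constant in \eqref{CKN} for closed $p$-forms.

\textup{(i)} Suppose $\kappa\ne0$. The limit \eqref{D} exists for every $\Lambda>0$, the function $D$ has a smallest positive zero $\Lambda_*$, and
\[
C=\min\{C_1,C_2\},\qquad C_1=s_*+\frac{|\kappa|}{2},\qquad C_2=\frac{|\kappa|\Lambda_*}{2}.
\]
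There is a profile $v_*$ such that, up to dilations, the extremals are the nonzero forms
\begin{equation}\label{extr}
|x|^{\varepsilon s_*-s_0-1}e^{-|x|^\kappa/|\kappa|}\,x\wedge\beta+d\big(v_*(|x|)\iota_x\omega\big),
\end{equation}
with $\omega=0$ if $C_1<C_2$ and $\beta=0$ if $C_1>C_2$.

\textup{(ii)} If $\kappa=0$, then
\[
C^2=\min\Big\{s_*^2,\ \min_{t\in\rr}\,(s_0^2+t^2)\Big(1+\frac{2q}{h(s_0)+t^2}\Big)\Big\}.
\]

\textup{(iii)} If $2q\ge N-1$ and $2qs_0^2\ge(N-1)h(s_0)$, then $C=s_*+|\kappa|/2$ for every $b$.
\end{theorem}

\begin{remark}
For $p=1$ the hypothesis in \textup{(iii)} is the restriction $(N-2a)^2\ge4(N+1)$ of \cite{CFL2}. Parts \textup{(i)} and \textup{(ii)} need no such hypothesis. As in \cite{HY2}, the numbers $\Lambda_{N,p}$ and $\Lambda_*$ are specified by explicit scalar equations. We do not have an elementary closed formula for them in general.
\end{remark}

\paragraph{\textbf{Divergence-free fields}}
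The Hodge star preserves $|U|$ and $|\nabla U|$, and it maps closed $p$-forms onto co-closed $q$-forms. Hence the three theorems with $q=1$ give the sharp inequalities for divergence-free vector fields. In particular:

\begin{corollary}\label{cor}
For every $N\ge2$, the best constant in \eqref{HyUP} for divergence-free vector fields is $\nu=\Lambda_{N,N-1}^2/4$, and
\[
\frac{N(N+3)}{N+4}<\Lambda_{N,N-1}<\frac{(N+1)^2}{N+3}.
\]
In $\rr^3$ one has $1.671<\nu<1.675$, compared with $\nu=1$ without the constraint.
\end{corollary}

\section{Some useful computations}

Write $x=r\sigma$ with $\sigma\in\sph^{N-1}$, and let $\theta=p/N$. The spherical operators $\nabla_\sph$ and $\Delta_\sph$ act on Cartesian components. We abbreviate
\[
[f]_s=\int_0^\infty\!\!\int_{\sph^{N-1}}|f|^2r^{2s-1}\,d\sigma\,dr ,
\]
so that
\[
\cA(U)=[r\partial_rU]_{s_0}+[\nabla_\sph U]_{s_0},\qquad \cM(U)=[U]_{s_1},\qquad \cB(U)=[U]_{s_2}.
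\]

The map $P_\sigma\omega=\sigma\wedge\iota_\sigma\omega$ is the orthogonal projection of $\Ext^p$ onto the kernel of $\sigma\wedge\cdot$\,. Since $\sum_ie_i\wedge\iota_{e_i}\omega=p\omega$, the entries of $Y_\sigma=P_\sigma-\theta I$ are spherical harmonics of degree two. Thus $Y$ has mean zero and $-\Delta_\sph Y=2NY$. From $Y^2=(1-2\theta)P+\theta^2I$ we see that the mean of $|Y_\sigma\omega|^2$ is $\theta(1-\theta)|\omega|^2$. The space
\[
\mathcal W=\{\sigma\mapsto\omega+Y_\sigma\omega'\ :\ \omega,\omega'\in\Ext^p\}\subset L^2(\sph^{N-1};\Ext^p)
\]
is invariant under $\Delta_\sph$. It is also invariant under multiplication by $P_\sigma$, because $PY=(1-\theta)P$. Let $\Pi$ be the orthogonal projection onto $\mathcal W$, applied on each sphere $|x|=r$. Put $\cC^\sharp=\Pi\cC$ and $\cC^\flat=(I-\Pi)\cC$.

\begin{lemma}\label{split}
We have $\cC=\cC^\flat\oplus\cC^\sharp$, and this sum is orthogonal for $\cA$, $\cB$ and $\cM$.

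\textup{(i)} Every $U\in\cC^\flat$ has mean zero on every sphere $|x|=r$. The forms $f(r)\,\sigma\wedge\beta$ with $f\in C_c^\infty(0,\infty)$ belong to $\cC^\flat$.

\textup{(ii)} $\cC^\sharp$ consists of the forms $U=d(\iota_xV(r))$ with $V\in C_c^\infty((0,\infty);\Ext^p)$. If $\widetilde V(z)=\int_0^\infty V(r)r^{z-1}dr$ and $k=\theta|\sph^{N-1}|/2\pi$, then for all $s\in\rr$
\begin{equation}\label{mellin}
\begin{aligned}
{}[U]_s&=k\int_\rr(h(s)+t^2)|\widetilde V(s+it)|^2dt,\\
[r\partial_rU]_s&=k\int_\rr(s^2+t^2)(h(s)+t^2)|\widetilde V(s+it)|^2dt,\\
[\nabla_\sph U]_s&=2qk\int_\rr(s^2+t^2)|\widetilde V(s+it)|^2dt .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
If $Z$ is a spherical harmonic of degree $n$, the Fourier transform of $f(r)Z(\sigma)$ is $g(r)Z(\sigma)$, where $g$ depends only on $f$ and $n$ \cite[Chapter IV]{SW}. Hence $\Pi$ commutes with the Fourier transform. It also commutes with multiplication by $P_\sigma$. A form $U\in L^2$ is closed if and only if $P_{\xi/|\xi|}\widehat U(\xi)=\widehat U(\xi)$. Therefore $\Pi\cC\subset\cC$. The orthogonality holds because $\Pi$ commutes with $\partial_r$ and $\Delta_\sph$.

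Part (i) follows since $\mathcal W$ contains the constants and is orthogonal to the harmonics of degree one, and since $f(r)\,dr\wedge\beta$ is closed.

For (ii), use $d(\iota_x\omega)=p\omega$ to get
\[
d(\iota_xV)=pV+rP_\sigma V',\qquad d(P_\sigma Z(r))=-\frac pr\,\sigma\wedge Z(r).
\]
Every form in $\cC^\sharp$ can thus be written as $d(\iota_xV)+P_\sigma Z(r)$. It is closed only if $\sigma\wedge Z=0$ for all $\sigma$, which forces $Z=0$ because $p<N$. Now
\[
d(\iota_xV)=\theta(NV+rV')+Y_\sigma\,rV' .
\]
The spherical means of $|U|^2$ and $|\nabla_\sph U|^2$ are therefore
\[
\theta\big(\theta|NV+rV'|^2+(1-\theta)|rV'|^2\big)\qquad\text{and}\qquad 2q\theta|rV'|^2 .
\]
The Mellin transform turns $r\partial_r$ into multiplication by $-z$, and $\theta(N-s)^2+(1-\theta)s^2=h(s)$. Plancherel's theorem gives \eqref{mellin}.
\end{proof}

We next introduce a model problem. Regard the elements of $L^2(\rr,dt)$ as functions of $z=it$, and write $\phi(z)=\int_\rr\check\phi(\tau)e^{z\tau}d\tau$. Let $L$ be the self-adjoint operator that multiplies $\check\phi$ by $2\cosh\tau$, and let $\mathcal Q$ be its form domain. By a shift of contour,
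\[
L\phi(z)=\phi(z+1)+\phi(z-1),\qquad
\langle L\phi,\phi\rangle=\int_\rr\big(|\phi(it-\tfrac12)|^2+|\phi(it+\tfrac12)|^2\big)dt
\]
whenever $\phi$ is holomorphic and rapidly decreasing on the strip $|\re z|\le1$, respectively $|\re z|\le\frac12$. The inverse $L^{-1}$ is the convolution with $1/(4\cosh(\pi t/2))$.

The span $\mathcal G$ of the functions $e^{z^2+\tau z}$, $\tau\in\rr$, is a core for $L$, and so it is dense in $\mathcal Q$. Indeed, the corresponding $\check\phi$ are the translates of a Gaussian. These are total in $L^2(\cosh^2\tau\,d\tau)$, by uniqueness for the two-sided Laplace transform.

For $u>0$ define the even functions
\[
\rho_u(z)=\Gamma\Big(\frac{u+z}{2}\Big)\Gamma\Big(\frac{u-z}{2}\Big),\qquad m_u=\frac{\rho_u}{2\rho_{u+1}} .
\]
The quotient $m_u$ is the classical Mellin symbol of the Coulomb potential (cf. \cite{He}). Both functions are positive on the imaginary axis. By Stirling's formula, $|\rho_u|\asymp|t|^{u-1}e^{-\pi|t|/2}$ and $m_u(it)\sim1/|t|$ as $|t|=|\im z|\to\infty$ in vertical strips. The functional equation of $\Gamma$ gives
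\begin{equation}\label{gamma}
\begin{gathered}
m_um_{u+1}=\frac1{u^2-z^2},\qquad \rho_{u+1}(z\pm1)=(u\pm z)\,m_u(z)\rho_{u+1}(z),\\
\frac1{\rho_u(z\pm1)}=(u-1\mp z)\,\frac{m_u(z)}{\rho_u(z)} .
\end{gathered}
\end{equation}

\begin{lemma}\label{model}
Let $m\in L^2\cap L^\infty$ be positive and even, and let
\[
\Lambda[m]=\inf_{0\ne\phi\in\mathcal Q}\frac{\langle L\phi,\phi\rangle}{\int_\rr m|\phi|^2dt}.
\]
Then $\Lambda[m]>0$ is the smallest $\Lambda$ for which $L\phi=\Lambda m\phi$ has a nonzero solution. The minimizers are the multiples of one positive even solution $\phi_*$. If $m<m'$ pointwise, then $\Lambda[m]>\Lambda[m']$. Finally, $\Lambda[m_u]=2u$, with $\phi_*=\rho_{u+1}$.
\end{lemma}

\begin{proof}
The operator $K=m^{1/2}L^{-1}m^{1/2}$ is nonnegative and Hilbert--Schmidt, and its kernel is strictly positive. We have $\Lambda[m]=1/\|K\|$, and $\phi\mapsto m^{1/2}\phi$ maps the solutions of $L\phi=\Lambda m\phi$ bijectively onto those of $\Lambda K\psi=\psi$. By the Perron--Frobenius theorem \cite[Theorem XIII.43]{RS}, the eigenvalue $\|K\|$ is simple and has a positive eigenfunction. This eigenfunction is even by simplicity. The monotonicity follows by testing with $\phi_*$. By \eqref{gamma}, $L\rho_{u+1}=2u\,m_u\rho_{u+1}$. A positive eigenfunction cannot be orthogonal to the first one, so the last claim follows.
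\end{proof}

In the rest of this section $\kappa\ne0$, $u_j=\alpha_j+\frac12$, and
\begin{equation}\label{m}
m=(\gamma^2-z^2)\,m_{u_0}m_{u_1}m_{u_2}.
\end{equation}
This function satisfies the hypotheses of Lemma \ref{model}. We also put
\[
J_u(z)=2^{\frac12-z}\,\frac{\Gamma\big(\frac{u+1-z}{2}\big)}{\Gamma\big(\frac{u+z}{2}\big)},\qquad
J(z)=|\kappa|^{-z}J_{u_0}(z)J_{u_1}(z)J_{u_2}(-z).
\]

\begin{lemma}\label{reduction}
The formula for $C$ and the description of the extremals in Theorem \ref{th3}\textup{(i)} hold with $\Lambda[m]$ in place of $\Lambda_*$. The profile $v_*$ is given by
\begin{equation}\label{vstar}
\widetilde v_*(s_1+\kappa z)=\phi_*(z)/J(z),\qquad \re z=0 .
\end{equation}
\end{lemma}

\begin{proof}
The dilation $U\mapsto\lambda^{s_1}U(\lambda\,\cdot)$ preserves $\cM$, and multiplies $\cA$ by $\lambda^\kappa$ and $\cB$ by $\lambda^{-\kappa}$. Hence $2C=\inf(\cA+\cB)/\cM$, and the extremals are the dilates of the minimizers of this quotient. By Lemma \ref{split} we may treat the closures $\cH^\flat$ and $\cH^\sharp$ of the two summands separately.

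\emph{The space $\cH^\flat$.} Expanding the square and integrating by parts in $r$, we obtain for all $U\in\cC$
\begin{equation}\label{square}
\cA+\cB-2C_1\cM=\big[r\partial_rU+(s_0-\varepsilon s_*+\varepsilon r^\kappa)U\big]_{s_0}
+\big([\nabla_\sph U]_{s_0}-(N-1)[U]_{s_0}\big).
\end{equation}
On $\cC^\flat$ the last term is nonnegative by the Poincar\'e inequality on the sphere, and the identity extends to $\cH^\flat$ by continuity. The right side vanishes exactly when $U=g(r)\eta(x)$, where
\[
g=r^{\varepsilon s_*-s_0-1}e^{-r^\kappa/|\kappa|}
\]
and $\eta$ is a $p$-form with linear coefficients. The condition $dU=0$ then reads $(rg'/g)\,\sigma\wedge\eta(\sigma)+d\eta=0$. Since $d\eta$ is constant and $rg'/g$ is not, $x\wedge\eta=0$. With $\operatorname{div}=\sum_i\iota_{e_i}\partial_i$ we get
\[
0=\operatorname{div}(x\wedge\eta)=(q+1)\eta-x\wedge\operatorname{div}\eta,
\]
so that $\eta=x\wedge\beta$. Conversely, radial cutoffs show that $g\,x\wedge\beta\in\cH^\flat$. Thus the minimum on $\cH^\flat$ is $2C_1$, and it is attained exactly at these forms.

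\emph{The space $\cH^\sharp$.} Directly from the definition,
\[
|J_u(it+\tfrac12)|=1,\qquad |J_u(it-\tfrac12)|^2=(u-\tfrac12)^2+t^2,\qquad |J_u(it)|^2=1/m_u(it).
\]
For $U=d(\iota_xV)\in\cC^\sharp$ let $\phi(z)=J(z)\widetilde V(s_1+\kappa z)$. This function is holomorphic and rapidly decreasing on $|\re z|\le\frac12$. Substituting $\kappa t$ for $t$ in \eqref{mellin} gives
\begin{equation}\label{iso}
\cA+\cB=k\kappa^4\langle L\phi,\phi\rangle,\qquad \cM=k|\kappa|^3\int_\rr m|\phi|^2dt .
\end{equation}

We claim that these $\phi$ are dense in $\mathcal Q\otimes\Ext^p$. It suffices to treat one component. Given $f\in\mathcal G$, the functions $f_\epsilon=f\cdot(z+\frac12)/(z+\frac12+\epsilon)$ tend to $f$ in $\mathcal Q$ as $\epsilon\downarrow0$. Since $u_0\ge\frac12$ and $u_1,u_2>\frac12$, the only possible singularity of $1/J$ on $|\re z|\le\frac12$ is a simple pole at $-\frac12$. So $f_\epsilon/J$ is holomorphic, with Gaussian decay, on a slightly larger strip. It therefore equals $\widetilde v(s_1+\kappa z)$ for a smooth $v$ such that every $r^{s_j}(r\partial_r)^nv$ decays exponentially in $|\log r|$. Cutting off $v$ proves the claim.

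Thus $U\mapsto\phi$ extends to an isomorphism of $\cH^\sharp$ onto $\mathcal Q\otimes\Ext^p$ which satisfies \eqref{iso}. By Lemma \ref{model}, the minimum on $\cH^\sharp$ is $|\kappa|\Lambda[m]$, and it is attained exactly at the forms $d(v_*\iota_x\omega)$.
\end{proof}

The original problem on $\cC^\sharp$ has no evident reflection symmetry, but the model problem is invariant under $z\mapsto-z$. We now use this to compute $\Lambda[m]$.

Let $u=u_0$, $u_+=\max\{u_1,u_2\}$ and $u_-=\min\{u_1,u_2\}$. Since
\[
|\kappa|(\alpha_1+\alpha_2)>|s_0-p|+|s_2-p|\ge|\kappa|,
\]
we have $u_+>1$. With $\partial=d/d\tau$, define
\begin{gather*}
\Theta(z)=(u+z)(u_-+z)(u_+-1-z),\\
T_\Lambda=e^\tau\Theta(\partial)+e^{-\tau}\Theta(-\partial)-\Lambda(\gamma^2-\partial^2).
\end{gather*}
Let $E_\Lambda$ be the space of even solutions of $T_\Lambda X=0$ that are holomorphic near $\tau=0$.

\begin{lemma}\label{ode}
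Every $X\in E_\Lambda$ extends holomorphically to $|\im\tau|<\pi$. There is a linear functional $\ell$ on $E_\Lambda$ such that, uniformly in this strip,
\begin{equation}\label{ell}
X(\tau)=(\ell(X)+o(1))\,e^{(u_+-1)\tau}\qquad\text{as }\re\tau\to+\infty .
\end{equation}
If $\ell(X)=0$, then $X$ decays exponentially. The equation $L\phi=\Lambda m\phi$ has a nonzero even solution if and only if $\ell(X)=0$ for some nonzero $X\in E_\Lambda$.
\end{lemma}

\begin{proof}
The leading coefficient of $T_\Lambda$ is $-2\sinh\tau$. It vanishes in the strip only at $0$, which gives the extension. In the variable $e^{-\tau}$ the origin is a regular singular point, with exponents $1-u_+<0$ and $u,u_-\ge\frac12$. By the Frobenius method there is a basis of solutions of which one is asymptotic to $e^{(u_+-1)\tau}$, while the other two are $O(e^{-\re\tau/4})$. This proves \eqref{ell}. It also shows that $X=O(e^{-|\re\tau|/4})$ in the whole strip when $\ell(X)=0$.

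Now put
\[
R=\frac{\rho_{u+1}\,\rho_{u_-+1}}{\rho_{u_+}},\qquad W=m_um_{u_-}m_{u_+}R .
\]
The function $R$ is holomorphic and has no zeros on a strip $|\re z|\le1+\epsilon$. For large $|t|$, both $|R|$ and $|W|$ are comparable to a power of $|t|$ times $e^{-\pi|t|/2}$. Moreover $W$ is even and positive on the imaginary axis. By \eqref{gamma}, $R(z\pm1)=\Theta(\pm z)W(z)$. For real $\tau$, the function $f_\tau=R\,e^{z\tau}$ therefore lies in the domain of $L$, and
\[
(L-\Lambda m)f_\tau=W\big[e^\tau\Theta(z)+e^{-\tau}\Theta(-z)-\Lambda(\gamma^2-z^2)\big]e^{z\tau}.
\]
Hence, for any $\phi\in L^2$,
\begin{equation}\label{pairing}
\int_\rr\phi\,(L-\Lambda m)f_\tau\,dt=T_\Lambda X(\tau),\qquad\text{where}\quad X(\tau)=\int_\rr\phi(it)W(it)e^{it\tau}dt .
\end{equation}

Suppose that $\phi\ne0$ is an even solution of $L\phi=\Lambda m\phi$. Then $X$ is nonzero, even and holomorphic for $|\im\tau|<\pi/2$. As $L$ is real and self-adjoint, \eqref{pairing} gives $T_\Lambda X=0$. By the Riemann--Lebesgue lemma $X(\tau)\to0$ as $\tau\to+\infty$, so $\ell(X)=0$.

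Conversely, let $0\ne X\in E_\Lambda$ with $\ell(X)=0$. A shift of contour shows that the Fourier transform of $X$ is $O(e^{-3\pi|t|/4})$. Thus $X$ has the form in \eqref{pairing} for an even $\phi\in L^2$, and $\int\phi\,(L-\Lambda m)f_\tau\,dt=0$ for all real $\tau$. If $f\in\mathcal G$, then $f/R$ is holomorphic with Gaussian decay on $|\re z|\le1+\epsilon$. So
\[
f=\int_\rr g(\tau)f_\tau\,d\tau\qquad\text{with}\quad g(\tau)=O(e^{-(1+\epsilon)|\tau|}).
\]
This integral converges in the graph norm of $L$, since $\|f_\tau\|+\|Lf_\tau\|=O(e^{|\tau|})$. Consequently $\int\phi\,(L-\Lambda m)f\,dt=0$ for all $f$ in the core $\mathcal G$, that is, $L\phi=\Lambda m\phi$.
\end{proof}

Set $\pi_0=u_-(u_+-1)$, $\delta=u_+-u_--1$ and $\psi_n(\tau)=\cosh^{-2u}(\tau/2)\tanh^n(\tau/2)$. Note that $\lambda_j=4j+2u$.

\begin{lemma}\label{rec}
The formula $X=\sum_{j\ge0}x_{2j}\psi_{2j}$ gives a linear bijection between $E_\Lambda$ and the sequences $(x_n)_{n\ge0}$ that satisfy, for all $j\ge0$ and with $x_{-1}=0$,
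\begin{align}
x_{2j+1}&=(2j+2)x_{2j+2}-(2j+2u)x_{2j},\label{odd}\\
4(\pi_0\lambda_j-\gamma^2\Lambda)x_{2j}&=(2j+1)(\lambda_j-\Lambda-2\delta)x_{2j+1}\notag\\
&\qquad-(2j-1+2u)(\lambda_j-\Lambda+2\delta)x_{2j-1}.\label{even}
\end{align}
Moreover,
\begin{equation}\label{asy}
\lim_{j\to\infty}j^{2-u-u_+}x_{2j}=\frac{4^{u_+-1}}{\Gamma(u+u_+-1)}\,\ell(X).
\end{equation}
\end{lemma}

\begin{proof}
Let $H=2\sinh\tau\,\partial+2u\cosh\tau$ and $S=2\cosh\tau\,\partial+2u\sinh\tau$. Since $\Theta(z)=(u+z)(\pi_0+\delta z-z^2)$, we have
\[
T_\Lambda=\pi_0H-\gamma^2\Lambda-\big[(H-\Lambda)\partial-\delta S\big]\partial .
\]
Differentiation gives
\begin{gather*}
2\psi_n'=n\psi_{n-1}-(n+2u)\psi_{n+1},\qquad H\psi_n=(2n+2u)\psi_n,\\
S\psi_n=n\psi_{n-1}+(n+2u)\psi_{n+1}.
\end{gather*}
An even function holomorphic near $0$ has a unique expansion $X=\sum x_{2j}\psi_{2j}$. Then $2X'=\sum x_{2j+1}\psi_{2j+1}$, with $x_{2j+1}$ given by \eqref{odd}, and the coefficient of $\psi_{2j}$ in $T_\Lambda X$ vanishes exactly when \eqref{even} holds. Conversely, the recurrence gives
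\[
|x_{n+1}|\le(1+O(1/n))\max\{|x_n|,|x_{n-1}|\}
\]
for large $n$, so the series converges near $\tau=0$.

For \eqref{asy}, let $\zeta=\tanh^2(\tau/2)$ and $F(\zeta)=\sum x_{2j}\zeta^j=(1-\zeta)^{-u}X$. By Lemma \ref{ode}, $F$ is holomorphic on $\mathbb C\setminus[1,\infty)$. Since $1-\zeta\sim4e^{-\tau}$, it satisfies there
\[
F(\zeta)=\big(4^{u_+-1}\ell(X)+o(1)\big)(1-\zeta)^{1-u-u_+}\qquad\text{as }\zeta\to1 .
\]
By the transfer theorem \cite{FO}, a function that is holomorphic on this slit plane and equals $(c+o(1))(1-\zeta)^{-y}$ at $1$, with $y>0$, has Taylor coefficients $(c/\Gamma(y)+o(1))j^{y-1}$. This gives \eqref{asy}.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{th1}}
Here $\kappa=2$ and $s_0=\frac{N-2}{2}$. Hence $C_1=\frac{N+2}{2}$ and
\[
u_0=\gamma=\frac N4,\qquad u_1=u_0+1,\qquad u_2=\frac12+\frac14\sqrt{(N-2)^2+8q}.
\]
By \eqref{gamma} and \eqref{m}, $m=m_{u_2}$. Lemmas \ref{model} and \ref{reduction} give
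\[
C=\min\Big\{\frac{N+2}{2},\ 1+\frac12\sqrt{(N-2)^2+8q}\Big\}.
\]
The first entry is smaller than, equal to or larger than the second according as $N-1$ is smaller than, equal to or larger than $2q$. Since $2q-(N-1)=N-(2p-1)$ and $\mu=C^2$, the value of $\mu$ follows.

\medskip
\paragraph{\textbf{The extremals}}
We have $\phi_*=\rho_{u_2+1}$. By \eqref{vstar} and the duplication formula, $\widetilde v_*(\frac N2+2z)$ is a constant multiple of
\[
2^z\,\Gamma(u_0+z)\,\Gamma(u_2-z)/\Gamma(u_0+1-z).
\]
Now use the formula
\[
\int_0^\infty y^{s-1}{}_1F_1(A;B;-y)\,dy=\frac{\Gamma(B)\Gamma(s)\Gamma(A-s)}{\Gamma(A)\Gamma(B-s)},\qquad 0<\re s<A,
\]
with $s=u_0+z$. It shows that $v_*$ is a multiple of ${}_1F_1(u_0+u_2;2u_0+1;-r^2/2)$. The list of extremals is then \eqref{extr}. \qed

\subsection{Proof of Theorem \ref{th2} and Corollary \ref{cor}}
Now $\kappa=1$ and $C_1=\frac{N+1}{2}$. Also
\[
u=\frac{N-1}{2},\qquad u_-=u+1,\qquad u_+=u+2,\qquad \gamma^2=u^2+p=(u+1)^2-q .
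\]
By \eqref{gamma},
\[
m=\frac{u^2+p+t^2}{u^2+t^2}\,m_{u+2}=\frac{(u+1)^2-q+t^2}{(u+1)^2+t^2}\,m_u .
\]
So $m_{u+2}<m<m_u$, and Lemma \ref{model} gives $N-1<\Lambda[m]<N+3$.

\medskip
\paragraph{\textbf{Properties of $\Phi$}}
For $\Lambda\in(N-1,N+3)$ and $n\ge1$, the numbers $c_n$ and $w_n$ are positive, and $w_nw_{n+1}\ge(N+1)^2$. By the Seidel--Stern theorem (see \cite{LW}), a continued fraction with positive elements converges if $\sum_n(w_nw_{n+1}/c_{n+1})^{1/2}=\infty$. This is the case here.

Let $\Phi_n$ be the convergent that stops at $w_n$. Then $\Phi_{2j}<\Phi<\Phi_{2j+1}$, and in particular
\begin{equation}\label{first}
w_0<\Phi<w_0+N-1 .
\end{equation}
Each $\Phi_n-w_0$ is nondecreasing in $w_2,w_4,\dots$, and each $w_{2j}$, $j\ge0$, is strictly increasing in $\Lambda$. Hence $\Phi$ is strictly increasing.

\medskip
\paragraph{\textbf{The zero of $\Phi$}}
Take $\Lambda=\Lambda[m]$. By Lemmas \ref{model} and \ref{ode}, there is a nonzero $X\in E_\Lambda$ that tends to $0$ at $+\infty$, and we may take it real. Here $\delta=0$ and $4\pi_0=(N+1)^2$. Dividing \eqref{even} by $\lambda_j-\Lambda\ne0$, we can write \eqref{odd}--\eqref{even} as
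\begin{equation}\label{recHy}
(n+1)x_{n+1}=w_nx_n+(n+N-2)x_{n-1},\qquad n\ge0,\quad x_{-1}=0 .
\end{equation}
No two consecutive terms $x_{n-1},x_n$ with $n\ge1$ vanish, since otherwise all terms would.

We claim that $x_{n-1}x_n<0$ for all $n\ge1$. If not, after a change of sign we have $x_{n-1},x_n\ge0$ for some $n\ge1$, and then all later terms are positive. By \eqref{odd}, $(j+1)x_{2j+2}\ge(j+u)x_{2j}$ for large $j$. Thus $x_{2j}\ge c\,\Gamma(j+u)/(\Gamma(u)j!)$ for large $j$, with $c>0$. The numbers $\Gamma(j+u)/(\Gamma(u)j!)$ are the Taylor coefficients of $(1-\zeta)^{-u}$. Hence $\liminf_{\tau\to+\infty}X\ge c$, a contradiction.

The numbers $t_n=-(n+N-2)x_{n-1}/x_n$, $n\ge1$, are therefore positive. By \eqref{recHy},
\[
0=w_0+\frac{c_1}{t_1},\qquad t_n=w_n+\frac{c_{n+1}}{t_{n+1}}\quad(n\ge1).
\]
It follows that $\Phi_{2j}<0<\Phi_{2j+1}$ for all $j$, so $\Phi(\Lambda[m])=0$. Thus $\Phi$ has exactly one zero, and $\Lambda_{N,p}=\Lambda[m]$. Solving \eqref{first} for $\Lambda$ at this zero gives \eqref{bounds}.

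\medskip
\paragraph{\textbf{The threshold}}
At $\Lambda=N+1$ we have $w_0=(N+1)(2p+1-N)$. If $N\le2p+1$, then \eqref{first} gives $\Phi(N+1)>0$, so $\Lambda_{N,p}<N+1$. If $N\ge2p+2$, it gives $\Phi(N+1)<-2$, so $\Lambda_{N,p}>N+1$. Lemma \ref{reduction} now yields $\nu=\frac14\min\{N+1,\Lambda_{N,p}\}^2$, together with the extremals.

\medskip
\paragraph{\textbf{Divergence-free fields}}
For $p=N-1$ we always have $N\le2p+1$, and \eqref{bounds} with $q=1$ gives the bounds in Corollary \ref{cor}. For $N=3$ and $q=1$, direct evaluation gives $\Phi_5(2.586)<-0.01$ and $\Phi_4(2.588)>0.002$. Hence $2.586<\Lambda_{3,2}<2.588$, and so $1.671<\nu<1.675$. \qed

\subsection{Proof of Theorem \ref{th3}}
\paragraph{\textbf{The case $\kappa\ne0$}}
We show that the limit \eqref{D} exists, and that $D(\Lambda)=0$ if and only if $\ell$ vanishes on a nonzero element of $E_\Lambda$. By Lemma \ref{ode}, the positive zeros of $D$ are then exactly the eigenvalues of $L\phi=\Lambda m\phi$ that have an even eigenfunction. Since $\phi_*$ is even, the smallest of them is $\Lambda[m]$. Part (i) then follows from Lemma \ref{reduction}.

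Insert \eqref{odd} into \eqref{even}, and use $c_{2j+1}-c_{2j}=\lambda_j$ and $4\pi_0-2\delta=4\alpha_1\alpha_2+1$. With $x_{-2}=0$, we obtain
\begin{equation}\label{contracted}
d_jx_{2j+2}=B_jx_{2j}-d_j'x_{2j-2},\qquad j\ge0,
\end{equation}
where
\begin{align*}
d_j&=(2j+1)(2j+2)(\lambda_j-\Lambda-2\delta),\\
d_j'&=(2j-1+2u)(2j-2+2u)(\lambda_j-\Lambda+2\delta).
\end{align*}
Since $\delta+1=|\alpha_1-\alpha_2|$, we have $d_{j-1}d_j'=A_j$ for $j\ge1$.

Let $y=(2u-2\delta-\Lambda)/4$, so that $\lambda_j-\Lambda-2\delta=4(j+y)$. For any fixed $i$ such that $d_i,d_{i+1},\dots$ are nonzero,
\begin{equation}\label{prod}
d_i\cdots d_{j-1}\sim c\,4^jj!\,(2j)!\,j^{y-1}\quad\text{as }j\to\infty,\qquad\text{with }c\ne0 .
\end{equation}
The exponents in \eqref{prod} and \eqref{asy} add up to
\[
(y-1)+(u+u_+-2)=\tfrac14(6\alpha_0+2\alpha_1+2\alpha_2-5-\Lambda).
\]

Suppose first that no $d_j$ vanishes. Then $E_\Lambda$ is spanned by the solution $X$ with $x_0=1$, and $Q_j=d_0\cdots d_{j-1}x_{2j}$ by \eqref{Q} and \eqref{contracted}. By \eqref{asy} and \eqref{prod}, the limit $D(\Lambda)$ exists and is a nonzero constant times $\ell(X)$, as required.

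Otherwise $d_i=0$ for exactly one $i$. The equations \eqref{contracted} with $j<i$ determine $x_2,\dots,x_{2i}$ from $x_0$. The equation with $j=i$ reduces to $Q_{i+1}x_0=0$, and $x_{2i+2}$ is free. Let $X$ be the solution with $x_0=\dots=x_{2i}=0$ and $x_{2i+2}=1$. As $A_{i+1}=0$,
\[
Q_j=Q_{i+1}\,d_{i+1}\cdots d_{j-1}\,x_{2j}\qquad\text{for }j>i .
\]
So $D(\Lambda)$ exists and is a nonzero constant times $Q_{i+1}\ell(X)$. If $Q_{i+1}\ne0$, then $X$ spans $E_\Lambda$, and we conclude as before. If $Q_{i+1}=0$, then $D(\Lambda)=0$, while $\dim E_\Lambda=2$, so $\ell$ has a nontrivial kernel. This proves (i).

\medskip
\paragraph{\textbf{The case $\kappa=0$}}
Here $\cB=\cM$, so $C^2=\inf\cA/\cM$. On $\cC^\flat$, the one-dimensional Hardy inequality $[r\partial_rU]_{s_0}\ge s_0^2[U]_{s_0}$ and the Poincar\'e inequality on the sphere give $\cA\ge s_*^2\cM$. On $\cC^\sharp$, \eqref{mellin} gives
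\[
\cA\ge\min_{t\in\rr}\,(s_0^2+t^2)\Big(1+\frac{2q}{h(s_0)+t^2}\Big)\cM .
\]
To see that both bounds are sharp, let $f_n=r^{-s_0-it_0}\chi(n^{-1}\log r)$ with $0\ne\chi\in C_c^\infty(\rr)$, and let $n\to\infty$. For the first bound take $U=f_n\,\sigma\wedge\beta$ with $t_0=0$. For the second take $V=f_n\omega$, where $t_0$ is a point of minimum. This proves (ii).

\medskip
\paragraph{\textbf{Proof of (iii)}}
The hypotheses say that $2q(s_0^2+t^2)\ge(N-1)(h(s_0)+t^2)$ for all $t$. By \eqref{mellin}, the inequality $[\nabla_\sph U]_{s_0}\ge(N-1)[U]_{s_0}$ then holds on $\cC^\sharp$, and hence on all of $\cC$. If $\kappa\ne0$, \eqref{square} gives $C\ge C_1$, so $C=C_1$. If $\kappa=0$, the one-dimensional Hardy inequality gives $C\ge s_*$, so $C=s_*$ by (ii). \qed

\end{document}
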